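\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\dist}{dist}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Cusps and the extremal hyperbolic density of a punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The complement of $n\ge 2$ points in the plane carries a complete hyperbolic metric. The product of its density at a point and the distance from that point to the punctures is shown to be largest exactly when the punctures form a regular $n$-gon centered at the point. In particular, for every $n$, the roots of unity minimize the conformal radius of the universal covering among the complements of $n$ points of the unit circle. The base point is replaced by a cusp and the density by Wolpert's canonical norm. The resulting discrepancy is a sum over geodesic arcs, and its variation is bounded by means of an Eisenstein series. Relations to the work of A. Baernstein, A. Eremenko, A. Fryntov and A. Solynin and of V. Dubinin are described.
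\end{abstract}

\section{Comparing a point and a cusp}

An extremal problem for punctured planes is stated. The hyperbolic density at a point is then compared with the renormalized metric of a cusp placed at that point.

Let $E$ be a set of $n\ge2$ points of $\mathbb C\setminus\{0\}$, and put $\Omega=\mathbb C\setminus E$ and $\Omega^*=\Omega\setminus\{0\}$. Hyperbolic metrics have curvature $-1$. We write $\lambda_\Omega$ for the density of the complete metric of $\Omega$ and $\mathbb D$ for the unit disc. The Schwarz lemma gives $\lambda_\Omega(0)\dist(0,E)<2$. The problem is to find the largest value of this product for a given $n$. The natural candidate is the set $E_n$ of $n^{th}$ roots of unity. For subsets of the unit circle the question is associated with the work of Baernstein, Eremenko, Fryntov and Solynin \cite{BEFS}, and to our knowledge it had been answered only for $n\le3$. Theorem \ref{main} gives the answer for all $n$ and arbitrary $E$. The proof does not use the earlier cases.

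For $E$ on the unit circle the difficulty is that the puncture at infinity spoils the reflection symmetry. A second cusp at the origin restores the symmetry, but makes the density there infinite. We use the renormalization of S. Wolpert \cite{Wl}. The metric near the cusp is $|dq|/(|q|\log(1/|q|))$ in a {\em canonical coordinate} $q$, unique up to rotation, and the {\em canonical norm} is defined by $\|\partial/\partial q\|_{can}=1$.

\begin{definition}
Let $f:\mathbb D\to\Omega$ be a universal covering with $f(0)=0$, and let $z$ be the coordinate of the plane. The conformal radius, the cusp radius and the discrepancy of $E$ are
\[
R(E)=|f'(0)|=\frac{2}{\lambda_\Omega(0)},\qquad
\rho(E)=\Big\|\frac{\partial}{\partial z}\Big\|_{can}^{-1},\qquad
\Psi(E)=\log\frac{R(E)}{\rho(E)},
\]
where the norm is taken at the cusp $0$ of $\Omega^*$.
\end{definition}

We will see that $\log\rho$ increases by a definite amount when $E_n$ is disturbed along the circle, and that $\Psi$ cannot decrease by as much.

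Let $\mathbb H$ be the upper half plane, with coordinate $\tau$ and $y=\Im\tau$. Put $Z=f^{-1}(0)$. Choose a universal covering $g:\mathbb H\to\mathbb D\setminus Z$ such that infinity is a cusp over the origin of $\mathbb D$, with stabilizer generated by $\tau\mapsto\tau+n$. Then $f\circ g$ is a universal covering of $\Omega^*$ and $q=e^{2\pi i\tau/n}$. Write $N\subset\Pi$ for the deck groups of $g$ and $f\circ g$, and $\mathcal O$ for the orbit $N\infty$. A point $x=\beta\infty$, $\beta\in N$, has the height function $y_x=\Im\beta^{-1}\tau$.

A {\em returning arc} is an oriented geodesic of $\Omega^*$ from the cusp $0$ to itself which, completed by the point $0$, is a contractible loop in $\Omega$. Returning arcs correspond to $N$-orbits of ordered pairs $(x,x')$ of distinct points of $\mathcal O$. The length $\ell(\gamma)$ of such an arc is the signed distance between the horocycles $y_x=1$ and $y_{x'}=1$.

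\begin{lemma}\label{series}
The function $G=-\log|g|$ and the discrepancy are given by
\begin{equation}\label{green}
G=\frac{2\pi}{n}\sum_{x\in\mathcal O}y_x,\qquad
\Psi(E)=\frac{2\pi^2}{n^2}\sum_{\gamma}e^{-\ell(\gamma)},
\end{equation}
where $\gamma$ ranges over the returning arcs. In particular $\Psi(E)>0$.
\end{lemma}
{\bf Proof.} The function $G$ is positive, harmonic and $N$-invariant. By the definitions $G=2\pi y/n+\Psi(E)+o(1)$ as $y\to\infty$. Its Herglotz representation therefore contains the term $2\pi y/n$, and by invariance each term $2\pi y_x/n$. So the first series in (\ref{green}) converges to a harmonic function $H\le G$.

The function $H$ descends to $\mathbb D\setminus Z$. It is bounded near each point of $Z\setminus\{0\}$ and so extends harmonically across these points. Near the origin it differs from $G$ by a bounded function. The minimality of the Green's function of $\mathbb D$ gives $H\ge G$.

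For $x\ne\infty$ we have $y_x=e^{-\ell(\gamma)}y/|\tau-x|^2$, where $\gamma$ is the arc given by $(\infty,x)$. The integral of $y/|\tau-x|^2$ over a horizontal line is $\pi$. Integrate $G-2\pi y/n$ over one period of a horizontal line and let $y\to\infty$ to obtain the second formula. \done

Now let $E$ lie on the unit circle. The map $z\mapsto1/\bar z$ is an isometry of $\Omega^*$, so the $n$ arcs of the circle are complete geodesics. The punctured unit disc lifts to the region $P(b)\subset\mathbb H$ above the semicircles with diameters $[t_j,t_{j+1}]$, $j\in\mathbb Z$, where $t_{j+n}=t_j+n$. We call $b_j=t_{j+1}-t_j$ the {\em widths} of $E$ and put
\[
b_j=1+\epsilon_j,\qquad v=\frac1n\sum_{j=1}^n\epsilon_j^2 .
\]
Note that $\sum_{j=1}^n\epsilon_j=0$. The variance $v$ vanishes exactly when $E$ is a rotation of $E_n$. Indeed, if $v=0$ then $\tau\mapsto\tau+1$ induces a rotation of the disc of order $n$ preserving $E$, and the converse follows by symmetry.

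\begin{lemma}\label{cusp}
For $E$ on the unit circle, $\log\rho(E)\ge(1+v)\,n^{-1}\log16$. Equality holds for $E_n$.
\end{lemma}
{\bf Proof.} Let $P$ be the region with $t_j=j$. The modular function $\kappa(\tau)=16e^{2\pi i\tau}+\cdots$, which covers $\mathbb C\setminus\{0,1\}$, maps $P$ modulo unit translations conformally onto the punctured disc. For $E_n$ the covering is given by $z^n=\kappa(\tau)$. Hence $\rho(E_n)=16^{1/n}$.

For general $E$ consider the curves in the cylinder $P(b)/n\mathbb Z$ that join the semicircles to the horocycle $y=Y$. The cylinder is conformally the punctured disc, so as $Y\to\infty$ this family has modulus
\[
n\big/\big(Y-\tfrac{n}{2\pi}\log\rho(E)+o(1)\big).
\]
The curves contained in the ideal triangle $(t_j,t_{j+1},\infty)$ form a subfamily. The map $\log\kappa((\tau-t_j)/b_j)$ takes the triangle to a half strip, and shows that the subfamily has modulus
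\[
b_j\big/\big(Y-\tfrac{b_j}{2\pi}\log16+o(1)\big).
\]
The triangles are disjoint, so the first modulus is at least the sum of the $n$ others. The terms of order $Y^{-1}$ agree. The terms of order $Y^{-2}$ give $n^2\log\rho(E)\ge\sum_jb_j^2\log16=n(1+v)\log 16$. \done

\section{The regular configuration}

The quantities needed for the roots of unity are evaluated. The main step is a bound for the integrals of an Eisenstein series along the returning arcs. In this section $E=E_n$ and $\alpha=1/n$.

For small $\theta\ge0$ consider the Schwarz map from the upper half of the $X$-plane to the hyperbolic triangle with angles $\pi\alpha,\pi\theta,0$ at the images of $0,1,\infty$. Pull back the hyperbolic metric, extend it by reflection, and substitute $X=z^n$. The result is a metric $\lambda_\theta|dz|$ of curvature $-1$ on $\Omega$, with cone angle $2\pi\theta$ at each root of unity and a cusp at infinity. For $\theta=0$ it is the complete metric. Write $\lambda_\theta(0)=2/R_n(\theta)$. The following formula is classical, \cite{Car,KRS}.

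\begin{lemma}\label{cone}
The radii of the cone metrics are
\[
R_n(\theta)=\frac{\Gamma(1+\alpha)}{\Gamma(1-\alpha)}\;
\frac{\Gamma(\frac{1-\alpha+\theta}2)\,\Gamma(\frac{1-\alpha-\theta}2)}
{\Gamma(\frac{1+\alpha+\theta}2)\,\Gamma(\frac{1+\alpha-\theta}2)} .
\]
\end{lemma}
{\bf Proof.} Place the vertex with angle $\pi\alpha$ at the center of $\mathbb D$ and put $e=(1-\alpha-\theta)/2$. Up to rotation the Schwarz map is
\[
\frac{X^\alpha}{R_n(\theta)}\;
\frac{{}_2F_1(e+\alpha,e+\alpha;1+\alpha;X)}{{}_2F_1(e,e;1-\alpha;X)} .
\]
Its absolute value tends to $1$ as $X\to-\infty$. Now apply the asymptotic formula ${}_2F_1(e,e;c;-r)\sim\Gamma(c)\Gamma(e)^{-1}\Gamma(c-e)^{-1}r^{-e}\log r$ for $r\to\infty$. \done

By the duplication formula the conformal radius of $E_n$ is
\begin{equation}\label{Rn}
R_n=16^{1/n}\,\frac{\Gamma(1-\frac1n)\,\Gamma(1+\frac1{2n})^2}{\Gamma(1+\frac1n)\,\Gamma(1-\frac1{2n})^2}.
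\end{equation}
The Taylor series of $\log\Gamma$ then gives
\begin{equation}\label{Psin}
\Psi(E_n)=\sum_{k=3,5,\dots}\frac{2(1-2^{1-k})\zeta(k)}{k\,n^k}<\frac{0.65}{n^3}\qquad(n\ge3).
\end{equation}
For the inequality use $(1-2^{1-k})\zeta(k)<1$ and $\frac{\zeta(3)}2+\frac2{45}+\frac{1}{252}<0.65$. The partial fraction series for $(\log\Gamma)''$ gives
\begin{equation}\label{A}
\lim_{\theta\to0}\frac1{\theta^2}\log\frac{R_n(\theta)}{R_n}
=\sum_{m=1,3,\dots}\Big(\frac1{(m-\alpha)^2}-\frac1{(m+\alpha)^2}\Big)=:A .
\end{equation}

We next describe the cusps. Take $t_j=j$, so that $P$ is the union of the Farey triangles $(j,j+1,\infty)$. The reflections in the sides of $P$ have integer matrices congruent to the identity modulo $2$. Together with $\tau\mapsto\tau+n$ they generate a group whose orientation preserving subgroup is $\Pi$. It follows that $\Pi\subset PSL(2;\mathbb Z)$ and that the cusps over $E_n$ are the rationals with odd denominator. Each of these cusps has width $4$.

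For a reduced fraction $a=r/c$ put $y_a=y/|c\tau-r|^2$. This agrees with the earlier notation on $\mathcal O$. The Eisenstein series
\[
F=\sum_{a=r/c,\ c\text{ odd}}y_a^2
\]
is invariant under $\Pi$ and under the reflections. It defines a function on $\Omega^*$.

\begin{lemma}\label{moment}
For $n\ge3$ the returning arcs of the regular configuration satisfy
\[
J:=\frac{2\pi^2}{n^2}\sum_\gamma e^{-\ell(\gamma)}\int_\gamma F\,ds<\frac{2.6}{n}.
\]
\end{lemma}
{\bf Proof.} We unfold the sum to obtain an Eisenstein series for $\Omega$, which is then compared with the cone metrics. The letter $a$ denotes a rational with odd denominator. For reduced fractions put $\Delta(r/c,r'/c')=|rc'-r'c|$. The arc given by $(x,x')$ has $e^{-\ell}=\Delta(x,x')^{-2}$.

Move $a$ to infinity by an element of $PSL(2;\mathbb Z)$. The geodesic $(x,x')$ becomes a semicircle of diameter $\Delta(x,x')/(\Delta(a,x)\Delta(a,x'))$. The integral of $y^2\,ds$ over a semicircle is half the square of the diameter. Therefore
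\[
e^{-\ell}\int_{(x,x')}y_a^2\,ds=\tfrac12\,\Delta(a,x)^{-2}\Delta(a,x')^{-2}.
\]
The group $N$ acts freely on the pairs $(x,x')$. It also acts freely on the points $a$, since a loop about a point of $E_n$ has infinite order in $\pi_1(\Omega)$. All terms are positive, and we can rearrange to find
\begin{equation}\label{unfold}
J=\frac{\pi^2}{n^2}\sum_{a\bmod N}\Big(M_a^2-\sum_{x\in\mathcal O}\Delta(a,x)^{-4}\Big),
\qquad M_a=\sum_{x\in\mathcal O}\Delta(a,x)^{-2}.
\end{equation}
The fourth powers are summed by taking $x=\infty$ and $a$ modulo $n$. With Euler's function $\varphi$ their total is
\begin{equation}\label{fourth}
n\sum_{c\text{ odd}}\frac{\varphi(c)}{c^4}=\frac{14\,\zeta(3)}{15\,\zeta(4)}\,n=\frac{84\,\zeta(3)}{\pi^4}\,n.
\end{equation}

The classes $a$ modulo $N$ correspond to the parabolic fixed points on $\partial\mathbb D$ that lie over $E_n$. For such a class choose a half plane coordinate $w$ on $\mathbb D$ in which the fixed point is infinity and its stabilizer is generated by $w\mapsto w+4$. Put $\eta_a=\Im w$, a function on $\mathbb D$. With $a$ moved to infinity in $\mathbb H$ as above, both $e^{\pi i\tau/2}$ and $e^{\pi iw/2}$ are local coordinates at the same point of $E_n$. Hence $w\circ g=\tau+O(1)$ as $y\to\infty$. If $w_0$ is the coordinate of the origin of $\mathbb D$, then $G=\log|(w-\bar w_0)/(w-w_0)|$. So $yG\to2\eta_a(0)$ along a vertical line. By (\ref{green}) and monotone convergence the same limit is $2\pi M_a/n$. Now (\ref{unfold}) and (\ref{fourth}) give
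\begin{equation}\label{Jexact}
J=\sum_{a\bmod N}\eta_a(0)^2-\frac{84\,\zeta(3)}{\pi^2}\,\alpha .
\end{equation}

To bound the last sum we use the prescribed curvature equation. Let $D$ be the Laplacian of the complete metric of $\Omega$. For $\theta>0$ the function $W=\log(\lambda_0/\lambda_\theta)$ satisfies $DW=1-e^{-2W}$, and $W\ge0$ by the Ahlfors--Schwarz lemma, \cite{Ah}. Put $k(r)=\log(r^{-1}\sinh r)$. Then $0\le k(r)\le r^2/6$ and $r^2k''=1-e^{-2k}$. For $0<\theta'<\theta$ the series
\[
K=\sum_{a\bmod N}k(\pi\theta'\eta_a/2)
\]
is dominated by a multiple of the Eisenstein series $\sum\eta_a^2$ and defines a function on $\Omega$. Each term solves the equation for $W$. Since $r\mapsto1-e^{-2r}$ is subadditive for $r\ge0$, we have $DK\ge1-e^{-2K}$.

In the cusp at a point of $E_n$, with height $\eta$,
\[
K=\tfrac\pi2\theta'\eta+O(\log\eta),\qquad W=\tfrac\pi2\theta\eta+O(\log\eta).
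\]
Thus $K-W\to-\infty$ there. In the cusp at infinity $K\to0$. If $K-W$ were positive somewhere, it would have a positive maximum, and at that point $D(K-W)\ge e^{-2W}-e^{-2K}>0$. This is impossible, so $K\le W$. Evaluate at the origin, let $\theta'\to\theta$, divide by $\theta^2$ and let $\theta\to0$. Fatou's lemma and (\ref{A}) give $\frac{\pi^2}{24}\sum\eta_a(0)^2\le A$.

We substitute in (\ref{Jexact}) and use $\sum_{m\text{ odd}}m^{-3}=\frac78\zeta(3)$ to find
\[
nJ\le\frac{96}{\pi^2}\sum_{m=1,3,\dots}\frac1{m^3}\Big(\Big(1-\frac1{m^2n^2}\Big)^{-2}-1\Big).
\]
The right hand side decreases with $n$. For $n=3$ the first term of the sum is $17/64$, and the others total at most $\frac{2.1}9\sum_{m=3,5,\dots}m^{-5}<0.0012$. Hence $nJ<\frac{96}{\pi^2}\cdot0.2669<2.6$. \done

\section{The extremal density}

The extremal problem is solved first on the unit circle, with a remainder term. Subharmonicity then gives the result for arbitrary punctures.

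Let $E$ lie on the unit circle and have widths $b_j$. For $\sigma\in\mathbb Z/n\mathbb Z$ the shifted widths $b_{j+\sigma}$ describe the same surface with its punctures relabeled. Each shift gives a homeomorphism of the sphere that fixes $0$ and $\infty$, preserves the unit circle and takes $E_n$ to $E$ in the corresponding order. It is specified in Section \ref{estimates}. This homeomorphism induces a bijection between the returning arcs for $E_n$ and those for $E$. For a returning arc $\gamma$ of the regular configuration write $\ell_\sigma(\gamma)$ for the length of the corresponding geodesic. The following estimate is proved in Section \ref{estimates}.

\begin{lemma}\label{average}
If $|\epsilon_j|\le1/4$ for all $j$, then each returning arc $\gamma$ of the regular configuration satisfies
\[
\frac1n\sum_\sigma\ell_\sigma(\gamma)\le\ell(\gamma)+v\int_\gamma F\,ds .
\]
\end{lemma}

\begin{theorem}\label{circle}
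Let $E$ be a set of $n\ge2$ points of the unit circle. Then $R(E)\ge R_n$, with equality only for the rotations of $E_n$. For $n\ge3$,
\[
\log R(E)\ge\log R_n+\frac{v}{6n}.
\]
\end{theorem}
{\bf Proof.} Let $n\ge3$ and note that $\log16>2.6+\frac16$. Suppose first that all $|\epsilon_j|\le1/4$. Write the series (\ref{green}) for $\Psi(E)$ once for each shift and take the average. The convexity of the exponential and Lemma \ref{average} give
\[
\Psi(E)\ge\frac{2\pi^2}{n^2}\sum_\gamma\exp\Big(-\ell(\gamma)-v\int_\gamma F\,ds\Big)\ge\Psi(E_n)-vJ .
\]
We add the inequality of Lemma \ref{cusp} and apply Lemma \ref{moment} to obtain
\[
\log R(E)-\log R_n\ge\frac vn(\log16-2.6)\ge\frac v{6n}.
\]

Suppose next that some $|\epsilon_j|>1/4$. Since the $\epsilon_j$ sum to zero, the Cauchy--Schwarz inequality gives $v>1/(16(n-1))$. By (\ref{Psin}) and $n^2\ge4(n-1)$,
\[
\frac{2.6\,v}{n}>\frac{0.65}{4n(n-1)}\ge\frac{0.65}{n^3}>\Psi(E_n).
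\]
Lemma \ref{cusp} now gives $\log\rho(E)>\log R_n+v/(6n)$, and $R(E)>\rho(E)$ by Lemma \ref{series}.

For $n=2$ we use a reflection argument, as in \cite{He,We}. A similarity takes $E$ to $\{\pm1\}$ and the origin to $i\sinh\eta$ for some $\eta\ge0$. It multiplies distances by $\cosh\eta$, and $\eta=0$ exactly when the two points are antipodal. The sine is a covering of $\mathbb C\setminus\{\pm1\}$ by $\mathbb C\setminus(\frac\pi2+\pi\mathbb Z)$. If $e^u$ is the hyperbolic density of the latter domain, then $\lambda_\Omega(0)=e^{u(i\eta)}$.

For $\eta>0$ consider $u(\tau)-u(\bar\tau+i\eta)$ on the half plane $\Im\tau>\eta/2$. This function is periodic, vanishes on the boundary line, tends to $0$ as $\Im\tau\to\infty$, and tends to $-\infty$ at the reflected punctures. Both of its terms solve the equation $4u_{\tau\bar\tau}=e^{2u}$. By the strong maximum principle it is negative. At $\tau=i\eta$ this gives $u(i\eta)<u(0)$, as required. \done

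The next property is known. For $\rho$ it follows from the curvature formula for the canonical norm \cite{Wl}, and for $R$ it is a case of H. Yamaguchi's variation theorem \cite{Ya}. We include a common proof.

\begin{lemma}\label{sub}
Let $E'\subset\mathbb C\setminus\{0\}$ be finite and nonempty. The functions $-\log R(E'\cup\{a\})$ and $-\log\rho(E'\cup\{a\})$ are continuous and subharmonic in $a\in\mathbb C\setminus(E'\cup\{0\})$.
\end{lemma}
{\bf Proof.} Fix $a$ and a smooth function $\chi$ that equals $1$ near $a$ and has compact support disjoint from $E'\cup\{0\}$. For small $t$ the map $\phi_t(z)=z+t\chi(z)$ is quasiconformal, with Beltrami coefficient holomorphic in $t$. Lift the coefficient to $\mathbb D$ by $f$ and extend it by zero. The lift vanishes near the origin. Let $w_t$ be the solution of the Beltrami equation that fixes $0$ and $\infty$ and has $w_t'(0)=1$. It is holomorphic in $t$ and jointly continuous, \cite{AB}.

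The map $\phi_t\circ f\circ w_t^{-1}$ is a holomorphic universal covering of $\mathbb C\setminus(E'\cup\{a+t\})$ by $w_t(\mathbb D)$, with derivative $f'(0)$ at the origin. Therefore
\[
-\log R(E'\cup\{a+t\})=-\log|f'(0)|+\log\operatorname{cap}\{1/w_t(\xi):1\le|\xi|\le\infty\}.
\]
The last term is continuous by the Carath\'eodory kernel theorem. It is the decreasing limit of the logarithms of the Fekete diameters. Each of these is a continuous supremum of harmonic functions of $t$, so the limit is subharmonic. For $\rho$ replace $f$ by the covering of $\Omega^*$ by the punctured $q$-disc, completed at the origin. \done

\begin{theorem}\label{main}
Let $E\subset\mathbb C$ consist of $n\ge2$ points and let $z\notin E$. Then
\[
\lambda_{\mathbb C\setminus E}(z)\,\dist(z,E)\le\frac2{R_n}
=\frac{2}{16^{1/n}}\;\frac{\Gamma(1+\frac1n)\,\Gamma(1-\frac1{2n})^2}{\Gamma(1-\frac1n)\,\Gamma(1+\frac1{2n})^2}.
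\]
Equality holds if and only if $E$ is the vertex set of a regular $n$-gon centered at $z$.
\end{theorem}
{\bf Proof.} After a similarity it suffices to show that every $n$-point set $E\subset\{|a|\ge1\}$ has $R(E)\ge R_n$, with equality only for the rotations of $E_n$. We use induction on the number of points off the unit circle. Theorem \ref{circle} is the initial case.

Write $E=E'\cup\{a_0\}$ with $|a_0|>1$. The function $U(a)=-\log R(E'\cup\{a\})$ is continuous on $\{|a|\ge1\}\setminus E'$ and subharmonic in the interior. It is nonpositive by the Schwarz lemma. On the circle, apart from finitely many points, $U\le-\log R_n$ by induction. The maximum principle for functions bounded above permits finitely many exceptional boundary points, so $U(a_0)\le-\log R_n$.

If equality held, $U$ would be constant. By induction $E'\cup\{a\}$ would be a rotation of $E_n$ for all but finitely many $a$ on the circle. This is impossible because $E'$ is nonempty. \done

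\section{Applications}

Two consequences are recorded, and the argument is placed in relation to earlier work. The first consequence concerns functions with omitted values.

\begin{corollary}
Let $n\ge2$. For every set $E$ of at most $n$ points outside $\mathbb D$ there is a holomorphic function on $\mathbb D$ that omits $E$, vanishes at the origin and has derivative $R_n$ there. The number $R_n$ cannot be increased.
\end{corollary}
{\bf Proof.} Enlarge $E$ to $n$ points outside $\mathbb D$ and take $f(c\xi)$ with $c=R_n/f'(0)$. Theorem \ref{main} gives $|c|\le1$. For $E_n$ the Schwarz lemma excludes a larger derivative. \done

The value (\ref{Rn}) appears in the work of D. Kraus and O. Roth \cite{KR}. It is used by F. Calegari, V. Dimitrov and Y. Tang in the proof of the unbounded denominators conjecture \cite{CDT}. Theorem \ref{main} shows that it is the least conformal radius for any $n$ punctures outside the unit disc.

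The second consequence is the corresponding sharp bound at a cusp.

\begin{corollary}
For a set $E$ of $n\ge2$ nonzero points, the canonical norm at the cusp $0$ of $\mathbb C\setminus(E\cup\{0\})$ satisfies $\|\partial/\partial z\|_{can}\dist(0,E)\le16^{-1/n}$. Equality holds exactly for the regular $n$-gons centered at the origin.
\end{corollary}
{\bf Proof.} Repeat the proof of Theorem \ref{main} with $\rho$ in place of $R$ and Lemma \ref{cusp} in place of Theorem \ref{circle}. The required bound $\rho\ge1$ follows by lifting the punctured unit disc to the punctured $q$-disc. \done

The problem on the circle is a hyperbolic counterpart of A. Gonchar's problem on the harmonic measure of $n$ radial slits. V. Dubinin solved that problem by dissymmetrization \cite{Du}, and Baernstein studied the integral means for at most three slits \cite{Ba}. Dissymmetrization preserves Dirichlet integrals, but it does not respect the topology of the universal covering.

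If the point at infinity is not removed, the unit circle is geodesic and the problem concerns the conformal radius of an ideal polygon. Extremal problems for hyperbolic polygons were solved by Solynin \cite{So} and by R. Barnard, P. Hadjicostas and Solynin \cite{BHS}, using dissection into triangles and reduced moduli. Lemma \ref{cusp} is their method applied at a cusp. The passage from the cusp back to a regular point, in Lemmas \ref{series}, \ref{moment} and \ref{average}, is the main contribution of the present paper.

The first formula of Lemma \ref{series} is a parabolic version of the classical Poincar\'e series for a Green's function. The use of the canonical norm, and the study of its variation through the prescribed curvature equation and Eisenstein series, come from \cite{Wl}. K. Obitsu and Wolpert found that Eisenstein series give the first variation of the metric when a cusp is opened to a short geodesic, \cite{OW}. The comparison in Lemma \ref{moment} is the analogous statement for a small cone angle, in the form of an inequality.

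\section{Estimates for geodesic arcs}\label{estimates}

We give the proof of Lemma \ref{average}. A returning arc is cut at the unit circle, and the change in length of each piece is compared with the integral of $F$ over that piece.

\medskip
{\bf Proof of Lemma \ref{average}.} In this section $b_j=1+\epsilon_j$ and $t_j$ refer to the shifted configuration, and $\av{\ \cdot\ }$ denotes the average over the $n$ shifts. For all indices
\[
\av{\epsilon_r}=0,\qquad\av{\epsilon_r^2}=v,\qquad|\av{\epsilon_r\epsilon_{r'}}|\le v,\qquad\tfrac34\le b_r\le\tfrac54 .
\]
A point on the $j^{th}$ side of $P$ has the form $j+u$ with $|u-\frac12|=\frac12$ and $\Im u>0$. Send it to the point $t_j+b_ju$ on the $j^{th}$ side of $P(b)$. This map extends to a homeomorphism $P\to P(b)$ commuting with translation by $n$. Passing to the quotient and reflecting gives the homeomorphism used to define $\ell_\sigma$.

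A returning arc $\gamma$ crosses the unit circle transversally, at least once and only finitely often. Cut it at the crossings, reflect the outer pieces into the disc, and lift all pieces to $P$. The first and last pieces become vertical rays. The others become segments joining two different sides. Move the endpoints by the above rule and join them again by geodesics in $P(b)$. The new pieces fit together to form a path in the homotopy class that defines $\ell_\sigma(\gamma)$. Its length between the horocycles is at least $\ell_\sigma(\gamma)$. It therefore suffices to show that for each piece the average increase in length is at most $v\int F\,ds$. We will use only the terms $y_a^2=y^2/|\tau-a|^4$ of $F$ with $a$ an integer.

\medskip
{\em Vertical rays.} For a ray with foot $p=j+u$ the length increases by $-\log b_j$. Since $-\log(1+\epsilon)\le-\epsilon+\epsilon^2$ for $\epsilon\ge-1/2$, the average increase is at most $v$. The integral of $y_a^2\,ds$ over the ray is $1/(2|p-a|^2)$. For $a=j$ we have $|p-a|\le1$, and similarly for $a=j+1$. Hence $\int F\,ds\ge1$, which is sufficient.

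\medskip
{\em Formulas for a segment.} Let the endpoints be $p=i+u$ and $p'=j+u'$, where $i<j$ are integers. Write $y,y'$ for their imaginary parts and put $s=1-\Re u$, $s'=\Re u'$. Then
\[
|1-u|^2=s,\qquad|u'|^2=s',\qquad y^2=s(1-s),\qquad y'^2=s'(1-s').
\]
The difference of the new endpoints is $L=\sum_{r=i}^jc_rb_r$, where $c_i=1-u$, $c_j=u'$, and $c_r=1$ for $i<r<j$. The new length $d$ is given by
\[
S=\sinh^2\frac d2=\frac{|L|^2}{4b_ib_j\,yy'} .
\]
Write $L_0=p'-p$, $S_0$ and $d_0$ for the original values, and put $\omega=\tanh(d_0/2)$. The derivative of $d$ with respect to $\log S$ at $S_0$ is $\omega$.

Along a geodesic the function $1/y_a$ equals its second derivative in arc length. It follows that $\int y_a^2\,ds=y_a(p)\,y_a(p')\sinh d_0$ on the segment. Since $|p-\bar p'|^2=4yy'(1+S_0)$, this becomes
\begin{equation}\label{piece}
\int y_a^2\,ds=\frac\omega2\,\frac{|p-\bar p'|^2}{|p-a|^2\,|p'-a|^2}.
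\end{equation}

\medskip
{\em Adjacent sides.} Let $j=i+1$. Then
\[
\frac{|L|^2}{b_ib_j}=\frac{b_i}{b_j}\,s+\frac{b_j}{b_i}\,s'+2\Re(c_i\bar c_j).
\]
We have $\av{b_i/b_j}-1=-\av{(\epsilon_i-\epsilon_j)\epsilon_j/b_j}\le\frac83v$ by the Cauchy--Schwarz inequality. The same bound holds with $i$ and $j$ exchanged. The length $d$ is a concave function of $S$, so
\[
\av d-d_0\le\omega\big(\av{S/S_0}-1\big)\le\frac83\,v\,\omega\,\frac{s+s'}{|L_0|^2}.
\]
The numbers $|L_0|^2$ and $|p-\bar p'|^2$ are $s+s'+2ss'\mp2yy'$. Their product is $(s-s')^2+8ss'(s+s')$. Formula (\ref{piece}) at the common vertex $a=j$ now gives
\[
\int F\,ds\ge\frac{\omega\,|p-\bar p'|^2}{2ss'}\ge4\omega\,\frac{s+s'}{|L_0|^2}.
\]
Thus $\av d-d_0\le\frac23v\int F\,ds$.

\medskip
{\em Nonadjacent sides.} Let $j\ge i+2$. We first show that $\int F\,ds\ge4\omega$. Translate so that $i=0$ and put $x=\Re p$. Then $|p|^2=x$, $|p-1|^2=1-x$ and $y^2=x(1-x)\le1/4$. By convexity
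\[
\sum_{a=0,1}\frac1{|p-a|^2|p'-a|^2}
=\frac1{y^2}\Big(\frac{1-x}{|p'|^2}+\frac x{|p'-1|^2}\Big)
\ge\frac4{(1-x)|p'|^2+x|p'-1|^2}.
\]
The last denominator equals $|p'-x|^2+y^2$, which is at most $|p-\bar p'|^2$. By (\ref{piece}) the two vertices of the side through $p$ contribute at least $2\omega$. The two vertices of the side through $p'$ are distinct from these, and by symmetry they also contribute at least $2\omega$.

We next bound the increase in length. Put $B=\sum_{i<r<j}b_r\ge3/4$. Then
\[
|L|^2\ge(B+b_is+b_js')^2\ge8B\sqrt{b_ib_jss'},\qquad yy'\le\sqrt{ss'} .
\]
Hence $S\ge2B/\sqrt{b_ib_j}>1$, and likewise $S_0>1$. For $S\ge1$ the length $d$ is a concave function of $S^{1/4}$. The tangent line at $S_0$ and the weighted arithmetic-geometric mean inequality give
\begin{equation}\label{tangent}
d-d_0\le4\omega\Big(\big(S/S_0\big)^{1/4}-1\Big)
\le\omega\Big(\frac{|L|^2}{|L_0|^2}+\frac32\,b_i^{-2/3}+\frac32\,b_j^{-2/3}-4\Big).
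\end{equation}

For $\epsilon\ge-1/4$ we have $(1+\epsilon)^{-2/3}\le1-\frac23\epsilon+\frac34\epsilon^2$. Indeed the Taylor remainder divided by $\epsilon^2$ is decreasing, and at $\epsilon=-1/4$ it is less than $0.72$. Thus $\av{b_r^{-2/3}}\le1+\frac34v$. Further,
\[
\av{|L|^2}-|L_0|^2=\sum_{r,r'}\Re(c_r\bar c_{r'})\av{\epsilon_r\epsilon_{r'}}
\le v\sum_{r,r'}|\Re(c_r\bar c_{r'})| .
\]
The numbers $\Re(c_r\bar c_{r'})$ have sum $|L_0|^2$. They are nonnegative, except possibly for $\Re(c_i\bar c_j)=ss'-yy'$, which occurs twice. With $m=\sqrt{ss'}$ we have $yy'-ss'\le m-2m^2\le1/8$. So the absolute values have sum at most $|L_0|^2+\frac12$. As $|L_0|\ge1$, it follows that $\av{|L|^2}/|L_0|^2\le1+\frac32v$. Taking the average of (\ref{tangent}) we find
\[
\av d-d_0\le\Big(\frac32+\frac94\Big)v\,\omega\le4v\,\omega\le v\int F\,ds .
\]
Summing over the pieces of $\gamma$ gives the lemma. \done

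\end{document}
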